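\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\wild}{n^w}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Aut}{Aut}
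\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{Density and finite detection of wild ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that divisorial points are dense in the wild locus of an \'etale morphism of smooth adic spaces over an affinoid field of any rank, even if the wild degree is prescribed. On a quasi-compact smooth adic space, finitely many divisorial points detect the wildness of all finite \'etale covers. As an application, every normal scheme of finite type over a quasi-excellent base has a single compactification on which all of its tame covers are numerically tame. Resolution of singularities is not used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a regular scheme $\overline X$, a normal crossing divisor $D$, and a Galois cover of $\overline X\setminus D$ that is tame at the generic points of $D$, as in \cite{GM}. By Abhyankar's lemma its inertia groups at all points of $\overline X$ have order prime to the residue characteristic. One then calls the cover \emph{numerically tame}, and it follows that it is tame for every valuation centered on $\overline X$. A good model thus serves two purposes. It reduces tameness to finitely many divisorial valuations, and it is a scheme on which tameness can be read off from inertia groups. In both roles it works for all covers at once. In positive and mixed characteristic good models are not known to exist. We show in this article that both conclusions hold regardless.

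The earlier results in this direction treat one cover at a time. Kerz and Schmidt \cite{KS} proved that a cover of a regular scheme is tame on all curves if and only if it is tame at all divisorial valuations. To reach arbitrary valuations they needed resolution of singularities. Over a field, Schmidt \cite{Sch} removed this assumption using inseparable local uniformization. H\"ubner and Temkin \cite{HT} removed it over bases of finite type over a Dedekind scheme. Their main theorem \cite[Theorem~1.2]{HT} concerns an \'etale morphism $f$ of smooth adic spaces over an affinoid field of finite rank. It says that if the wild locus $R_f$ is not empty, then it contains some divisorial point.

Our first result drops the condition on the rank. It also locates the divisorial point and controls its wild degree $\wild_f$.

\begin{theorem}\label{thm:A}
Let $f\colon Y\to X$ be an \'etale morphism of smooth adic spaces over an arbitrary affinoid field $(k,k^+)$, and let $y\in Y$ be a point with nontrivial valuation. Let $U\ni y$ be an open subset or, if $k$ is analytic, a constructible subset. Then $U$ contains a divisorial point $y'$ over the same point of $\Spa(k,k^+)$ as $y$ such that
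\[
 \wild_f(y')=\wild_f(y).
\]
In particular, the divisorial points of $R_f$ are dense in $R_f$.
\end{theorem}

For curves over fields of finite rank, the constancy of the wild degree on small segments \cite[Theorem~1.3]{HT} gives information of this kind. Smoothness cannot be weakened to normality: over $\Q_3$ there is a normal surface with a cover whose wild locus is a single classical point (Example~\ref{ex:normal}).

In Theorem~\ref{thm:A} the point $y'$ depends on $f$. Our main result is that for finite covers the divisorial points can be chosen in advance, and that finitely many suffice.

\begin{theorem}\label{thm:B}
Let $X$ be a quasi-compact smooth adic space over an arbitrary affinoid field. There is a finite set $\Sigma\subseteq X$ of divisorial points with the following property: for every finite \'etale morphism $f\colon Y\to X$, the wild locus $R_f$ is either empty or meets $f^{-1}(\Sigma)$.
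\end{theorem}

This is the conclusion that Abhyankar's lemma gives in the presence of a semistable model, see \cite[\S2.6]{HT}. Quasi-compactness is needed, as the covers $z^p-z=aT$ of the analytic affine line in characteristic $p$ show when $a$ tends to $0$.

We now turn to schemes. A finite \'etale cover of an $S$-scheme $X$ is \emph{tame} if its residue field extensions are tame for all valuations with center on $S$. The following problem motivated \cite{HT}.

\begin{question}[Esnault]
Is every curve tame Galois cover of a normal connected $S$-scheme of finite type numerically tame on some compactification?
\end{question}

H\"ubner and Temkin answer it when $S$ is of finite type over an excellent Dedekind scheme \cite[Corollary~8.12, Theorem~9.3]{HT}. Their compactification depends on the cover, and they do not expect that this can be avoided without resolution of singularities. It can be avoided, and over more general bases.

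\begin{theorem}\label{thm:C}
Let $S$ be a separated quasi-excellent noetherian scheme, and let $X$ be normal, connected, separated and of finite type over $S$.
\begin{enumerate}
\item[(i)] There is a normal compactification $\overline X$ of $X$ over $S$ such that a Galois cover of $X$ is tame if and only if it is numerically tame on $\overline X$.
\item[(ii)] If $X$ is regular, $\overline X$ can be chosen so that this is also equivalent to tameness at the prime divisors of $\overline X$ contained in $\overline X\setminus X$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:D}
Let $S$ be integral, pure dimensional, separated and excellent. Then every curve tame cover of a separated $S$-scheme $X$ of finite type is tame. If $X$ is normal and connected, it has a compactification on which all curve tame Galois covers are numerically tame.
\end{corollary}

The hypotheses of the corollary are those under which curve tameness is set up in \cite{KS}. We make no claim about noetherian bases that are not quasi-excellent.

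The proof of Theorem~\ref{thm:A} follows \cite{HT} in reducing to curves. For curves we use neither the different nor the graph structure. We let the wild inertia group act on Temkin's stable modification \cite{Tem10} and find a Gauss valuation near its fixed point. Section~\ref{sec:qe} transfers the result to quasi-excellent rings. The passage from one cover to all covers rests on an observation in Section~\ref{sec:fixed}. Once a cover is numerically tame on a Galois alteration, its tameness at a valuation depends only on a wild inertia group $Q$ of the alteration and on a component of the fixed locus of $Q$. There are finitely many such data, and the density theorem represents each of them by a divisorial valuation.

Some of the ideas have precedents. Pop \cite{Pop} proved a density theorem for divisorial inertia among tame inertia elements. Stibitz \cite{Sti} used an alteration to stratify the branch loci of all quasi-\'etale covers at once. Our towers of curves are the pluri-nodal fibrations of de Jong \cite{dJ}. For strictly semistable formal schemes in rank one, a version of Abhyankar's lemma close to Proposition~\ref{prop:purity} is proved, also by approximation, in \cite{AHLS}. The compactness argument that concludes the proof of Theorem~\ref{thm:C}(i) is modelled on \cite[\S9]{HT}.

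\section{Preliminaries}

\subsection{Wild inertia}

Valuations are multiplicative and of any rank. We write $\cO_w$ for the ring of a valuation $w$ and $\kappa(w)$ for its residue field. The residue field of a local ring $B$ is $\kappa(B)$. A valuation $u$ is a \emph{coarsening} of $w$ if $\cO_w\subseteq\cO_u$. In that case $w=u\circ\bar w$ for a valuation $\bar w$ of $\kappa(u)$. Every integer counts as prime to the characteristic $0$.

A group $P$ acting on a field $L$ is \emph{wild at} $w$ if $|\sigma a-a|<|a|$ for all $\sigma\in P$ and $a\in L^\times$. For a normal algebraic extension $L/K$, the \emph{wild inertia group} $P_w$ is the largest subgroup of $\Aut(L/K)$ that is wild at $w$. We use the following standard facts; see \cite[Chapter~5]{EP} and, for inseparable extensions, \cite[Lemma~1.1]{Sch}.

The group $P_w$ is the unique Sylow subgroup of the inertia group $I_w$ for the residue characteristic $p$, and it is trivial if $p=0$. So a pro-$p$ subgroup is wild at $w$ as soon as it preserves $\cO_w$ and acts trivially on $\kappa(w)$. In a tower of normal extensions the maps between inertia groups, and between wild inertia groups, are surjective. If $K\subseteq L\subseteq M$ with $M/K$ Galois and $w$ is a valuation of $M$, then the \emph{wild degree} of $L/K$ at $w|_L$ is
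\begin{equation}\label{eq:degree}
 [P_w:P_w\cap\Gal(M/L)].
\end{equation}
It does not change under henselization or completion.

For a finite set $E\subseteq L$ we call $w'$ \emph{$E$-close} to $w$ if $E\cap\cO_{w'}=E\cap\cO_w$. By choosing $E$ we can preserve any finite list of strict or weak inequalities. Suppose that $L/K$ is finite and normal. For each $\sigma\notin P_w$ there is some $a\ne0$ with $|\sigma a-a|\ge|a|$. Hence for a suitable $E$,
\begin{equation}\label{eq:semicont}
 P_{w'}\subseteq P_w\quad\text{for all $w'$ that are $E$-close to $w$.}
\end{equation}

\subsection{Lifting valuations}

\begin{lemma}\label{lem:lift}
Let $A\to B$ be a local ind-\'etale homomorphism of normal local domains. Let $u$ be a valuation of $\Frac A$ dominating $A$ such that $\kappa(u)\otimes_{\kappa(A)}\kappa(B)$ is a field. Then $u$ has a unique extension to $\Frac B$ dominating $B$, and this field is its residue field.
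\end{lemma}

\begin{proof}
The ring $\cO_u\otimes_AB$ is a subring of $\Frac B$ and is ind-\'etale over $\cO_u$. So its local rings are valuation rings. It has exactly one prime above the maximal ideals of both factors. Any extension as in the statement dominates the local ring at this prime, and hence equals it.
\end{proof}

The next lemma is a variant of \cite[Lemma~7.3]{HT}.

\begin{lemma}\label{lem:horizontal}
Let $A\to B$ be a local, essentially \'etale homomorphism of regular local rings. There is a valuation $u$ of $\Frac B$ that dominates $B$, has residue field $\kappa(B)$, and is invariant under the $A$-automorphisms of $B$. It can be chosen so that, for every valuation $y$ of $\kappa(B)$, the wild degree of $\Frac B/\Frac A$ at $u\circ y$ equals that of $\kappa(B)/\kappa(A)$ at $y$.
\end{lemma}

\begin{proof}
A regular system of parameters defines a valuation dominating $A$ with residue field $\kappa(A)$. Let $u$ be its extension from Lemma~\ref{lem:lift}. It is invariant by uniqueness. Extend $u$ and $y$ to separable closures, writing $\bar u$ for the extension of $u$. The local $A$-embeddings $B\to\cO_{\bar u}$ correspond bijectively to the $\kappa(A)$-embeddings $\kappa(B)\to\kappa(\bar u)$. The absolute wild inertia group of $\Frac A$ at the composite valuation surjects onto that of $\kappa(A)$, compatibly with this bijection. By \eqref{eq:degree} the two wild degrees are the lengths of corresponding orbits.
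\end{proof}

\subsection{Smooth adic spaces}\label{ss:adic}

We keep the conventions of \cite[\S2]{HT}. An affinoid field $(k,k^+)$ is either discrete or analytic, and in the second case $\varpi\in k^+$ denotes a pseudouniformizer. The wild degree $\wild_f(y)$ is that of the completed residue field extension at $y$, and $R_f=\{\wild_f>1\}$.

By \cite[1.6.10 and 1.7.3]{Hu}, an \'etale morphism of smooth adic spaces over $(k,k^+)$ is locally of the form $\Spa(B,B^+)\to\Spa(A,A^+)$ with the following properties.
\begin{itemize}
\item $A\to B$ is an \'etale homomorphism of smooth $k$-algebras (not completed), and both are domains.
\item $A^+$ is the integral closure of a finitely generated $k^+$-algebra $A_0\subseteq A$.
\item In the analytic case $A=A_0[1/\varpi]$, and $A_0$ is open with the $\varpi$-adic topology.
\end{itemize}
The same applies to $B$, with a subring $B_0$.

Let $L/k$ be finitely generated of transcendence degree $n$. A nontrivial valuation $w$ of $L$ is \emph{divisorial over $k$} if $\kappa(w)/\kappa(w|_k)$ has transcendence degree $n$, or if $w|_k$ is trivial and this transcendence degree is $n-1$. In the first case the value group of $w$ is torsion over that of $w|_k$. Hence a divisorial valuation of $\Frac A$ that is bounded by $1$ on $A_0$, and whose restriction to $k$ lies in $\Spa(k,k^+)$, is continuous on $A$. It is a divisorial point of $\Spa(A,A^+)$ in the sense of \cite[\S2.4]{HT}.

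\subsection{Two uniformization theorems}

A \emph{multipointed curve} $(\cC,D)$ over a scheme $T$ consists of flat, finitely presented $T$-schemes of pure relative dimensions one and zero, with $D$ closed in $\cC$. It is \emph{semistable} if the geometric fibres of $\cC$ are nodal and $D$ is \'etale over $T$ and lies in the smooth locus.

\begin{theorem}[Temkin {\cite[Theorems~1.2 and 1.5]{Tem10}}]\label{thm:stable}
Let $T$ be integral, quasi-compact and quasi-separated, and let $(\cC,D)$ have semistable generic fibre. After an alteration of $T$, the curve has a stable modification that does not change the generic fibre. Over a normal base it is unique up to unique isomorphism.
\end{theorem}

Here a stable modification is a semistable one whose geometric fibres contain no contracted rational component with at most two special points. This notion is compatible with dominant base change. By uniqueness, a group acting compatibly on $(\cC,D)$ and on a normal base also acts on the stable modification.

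\begin{theorem}[Gabber {\cite[VII, Th\'eor\`eme~1.1]{ILO}}]\label{thm:gabber}
Let $\cX$ be an integral quasi-excellent noetherian scheme and $U\subseteq\cX$ a dense open subset. There are finitely many regular integral affine schemes $\cX_j$, dominant, generically finite and of finite type over $\cX$, with the following properties. The preimage of $\cX\setminus U$ in $\cX_j$ is the support of a strict normal crossing divisor $t_1\cdots t_r=0$. Every valuation of the function field centered on $\cX$ has an extension centered on some $\cX_j$.
\end{theorem}

\section{The wild inertia group on curves}

\begin{proposition}\label{prop:curve}
Let $K/k$ be finitely generated of transcendence degree one and $L/K$ finite and normal. Let $w$ be a valuation of $L$ that is nontrivial on $k$, and let $E\subseteq L$ be finite. There is a valuation $w'$ of $L$, divisorial over $k$ and $E$-close to $w$, with $w'|_k=w|_k$ and $P_{w'}=P_w$.
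\end{proposition}

\begin{proof}
We may assume that $w$ is not divisorial. Extend $w$ to an algebraic closure $\Omega$ of $L$, and let $P\subseteq\Aut(\Omega/K)$ be its wild inertia group. It surjects onto $P_w$. Let $\bar k\subseteq\Omega$ be the algebraic closure of $k$. Put $V=\bar k\cap\cO_w$, with maximal ideal $\m$ and residue field $\kappa$. Then $\kappa$ is also the residue field of $\Omega$.

Enlarge $E$ so that \eqref{eq:semicont} holds. It suffices to find a valuation $w'$ on a $P$-stable subfield of $\Omega$ containing $L\bar k$ with the following properties: it extends $V$, it is $E$-close to $w$, its residue field is transcendental over $\kappa$, and $P$ is wild at $w'$.

\emph{Step 1: an equivariant model.} Enlarge $E$ to a finite $P$-stable subset of $L\bar k$ that embeds the smooth projective $\bar k$-curve with function field $L\bar k$ in $(\PP^1)^E$. The closure of the curve in $(\PP^1_V)^E$ is flat and of finite type over $V$, hence finitely presented \cite[I, 3.4.7]{RG}. As $\bar k$ is algebraically closed, Theorem~\ref{thm:stable} gives a stable modification $\cC$ over $V$ itself, and $P$ acts on it.

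The center $c$ of $w$ is a $P$-fixed $\kappa$-point of the closed fibre. Every valuation centered at $c$ extends $V$ and is $E$-close to $w$. The henselization $R$ of $\cO_{\cC,c}$ is a $P$-stable subring of $\cO_w$. It is the henselization at the origin of the closed fibre of one of the rings
\[
 V[x]\qquad\text{or}\qquad V[x,y]/(xy-\pi),\quad 0\ne\pi\in\m .
\]

\emph{Step 2: nodes.} Suppose that we are in the second case, and let $\sigma\in P$. The elements $\sigma x$ and $\sigma y$ generate the two minimal primes of $R/\m R$. Call them $x'$ and $y'$, in such an order that $x'$ and $x$ generate the same prime. Then $x+y'$ is a non-zero-divisor modulo $\m$, and hence modulo $\pi$ by flatness \cite[11.3.7]{EGA}. Since $x'y'=\sigma\pi\in\pi V^\times$, we have $(x+y')x'y\in\pi R$. Therefore $x'y\in xyR$, that is, $x'\in xR$. By symmetry $y'\in yR$. Comparing the products $x'y'$ and $xy$ shows that $x'/x$ and $y'/y$ are units.

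Assume that $\sigma x\in yR^\times$ for some $\sigma\in P$. As $P$ is wild at $w$, this gives $|x|=|y|$. So $\tau=x/\sqrt\pi$ is a unit of $\cO_w$. The ring $R[\tau^{\pm1}]$ is $P$-stable, and it is ind-\'etale over $V[\tau^{\pm1}]$. We replace $R$ by the henselization of this ring at the center of $w$. This puts us in the first case, and the new ring still dominates $\cO_{\cC,c}$. So in the second case we may assume that $\sigma x\in xR^\times$ for all $\sigma\in P$.

\emph{Step 3: a Gauss valuation.} In the first case $R=V\oplus xR$. Thus in both cases
\[
 \sigma x=a_\sigma+u_\sigma x,\qquad a_\sigma\in\m,\quad u_\sigma\in R^\times .
\]
The orbit of $x$ is finite, so there are only finitely many $a_\sigma$. The residue of $u_\sigma$ describes the action of $\sigma$ on the line spanned by $x$ in the cotangent space of $R/\m R$. This is a continuous character $P\to\kappa^\times$. It is trivial, because $P$ is trivial or pro-$p$ for $p=\operatorname{char}\kappa$.

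The value group of $V$ is nontrivial and divisible. So we can choose $0\ne\rho\in\m$ with $|\rho|>|a_\sigma|$ for all $\sigma$, and with $|\rho|>|\pi|$ in the second case. Put $\tau=x/\rho$. The Gauss valuation of $\bar k(\tau)$ is centered at the origin. By Lemma~\ref{lem:lift} it has a unique extension $w'$ to $\Frac R$ dominating $R$, and $\kappa(w')=\kappa(\bar\tau)$. For $\sigma\in P$ the element
\[
 \sigma\tau=\frac{\rho}{\sigma\rho}\Bigl(\frac{a_\sigma}{\rho}+u_\sigma\tau\Bigr)
\]
has residue $\bar\tau$. Hence $w'\circ\sigma$ also restricts to the Gauss valuation. It dominates $R$, so it equals $w'$. Moreover $\sigma$ acts trivially on $\kappa(\bar\tau)$. Thus $P$ is wild at $w'$.
\end{proof}

\section{The wild locus in higher dimensions}

\begin{theorem}\label{thm:fields}
Let $K/k$ be finitely generated, $L/K$ finite and normal, $w$ a nontrivial valuation of $L$, and $E\subseteq L$ finite. There is a valuation $w'$ of $L$, divisorial over $k$ and $E$-close to $w$, with $w'|_k=w|_k$ and $P_{w'}=P_w$.
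\end{theorem}

\begin{proof}
If $w|_k$ is trivial, choose $t\in K$ with $0<|t|<1$. Then $k(t)$ is discretely valued with residue field $k$, and it suffices to work over $k(t)$. So assume that $w|_k$ is nontrivial.

Let $n$ be the transcendence degree of $K/k$ and $F$ that of $\kappa(w)/\kappa(w|_k)$. Suppose that $F<n$. Choose $t_1,\dots,t_F\in K$ whose residues form a transcendence basis, and complete them to a transcendence basis $t_1,\dots,t_n$ of $K/k$. Proposition~\ref{prop:curve} over $k(t_1,\dots,t_{n-1})$ gives an $E$-close valuation with the same restriction to $k$, the same wild inertia group, and larger $F$. We repeat this until $F=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may assume that $f$ has the form described in \S\ref{ss:adic}. Put $K=\Frac A$ and $L=\Frac B$. Apply Lemma~\ref{lem:horizontal} to the local rings of $A$ and $B$ at the supports of $f(y)$ and $y$. We obtain a valuation $y^*=u\circ y$ of $L$ at which $L/K$ has wild degree $\wild_f(y)$. It agrees with $y$ on $k$ and is bounded by $1$ on $B_0$. It need not be continuous.

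If $y$ lies in a rational subset $\{|a_i|\le|b|\ne0\}$, then $y^*$ satisfies the defining inequalities. Conversely, the inequalities $|a_i|\le|b|$ pass from $y^*$ to $y$. In the analytic case $b$ and the $a_i$ generate the unit ideal, so these inequalities force $b(y)\neq0$. Hence in both cases there is a finite set $E\subseteq L$ such that every point of $Y$ given by a valuation $E$-close to $y^*$ lies in $U$. We include generators of $B_0$ in $E$.

Extend $y^*$ to a valuation $w$ of a Galois closure of $L/K$, and let $w'$ be as in Theorem~\ref{thm:fields}. By \S\ref{ss:adic} its restriction to $L$ is a divisorial point $y'\in U$. By \eqref{eq:degree} we have $\wild_f(y')=\wild_f(y)$. The last assertion follows because wild points have nontrivial valuation.
\end{proof}

\begin{example}\label{ex:normal}
Let $p\ge3$, and let $\ell/\Q_p$ be cyclic and totally ramified of degree $p$. In the affine space attached to the $\Q_p$-vector space $\ell$, consider the hypersurface $N(\xi)=\operatorname{Tr}(\xi^{p+1})$. Over $\ell$ it is given by
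\[
 \xi_1\cdots\xi_p=\xi_1^{p+1}+\dots+\xi_p^{p+1},
\]
and the Galois group permutes the coordinates cyclically. At a singular point the product $\Pi=\xi_1\cdots\xi_p$ equals $(p+1)\xi_j^{p+1}$ for every $j$. Summing over $j$ gives $p\Pi=(p+1)\Pi$, so all $\xi_j$ vanish. The hypersurface has dimension $p-1\ge2$ and an isolated singularity, so it is normal.

Let $X$ be its affinoid subdomain $|\xi_j|\le|p|$, and let $f\colon X_\ell\to X$ be the projection. A wild point is fixed by the Galois group, so all $|\xi_j|$ have the same value $r<1$ there. The equation gives $r^p\le r^{p+1}$, whence $r=0$. So $R_f$ consists of the origin alone, and it contains no divisorial point.
\end{example}

\section{The wild locus over a quasi-excellent base}\label{sec:qe}

From now on quasi-excellent schemes are noetherian and separated. Let $B$ be a quasi-excellent local domain of dimension $d\ge1$. A valuation of a finite extension of $\Frac B$ is \emph{divisorial over $B$} if its ring is a discrete valuation ring that dominates $B$ and is essentially of finite type over it.

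If $B$ is normal, then $\widehat B$ is a normal domain, so $B$ is universally catenary. By the dimension formula, a valuation dominating $B$ is then divisorial if and only if its residue field has transcendence degree $d-1$ over $\kappa(B)$; see \cite[\S9.3]{HS}. In particular, restrictions of divisorial valuations along finite extensions are divisorial. A valuation divisorial over $\widehat B$ restricts to one that is divisorial over $B$, since the two have the same residue field.

To make an induction possible, we allow an additional valuation on the residue field.

\begin{theorem}\label{thm:qe}
Let a finite group $P$ act on a local domain $B$ that is not a field. Assume that $A=B^P$ is quasi-excellent and that $B$ is finite over $A$. Let $w$ be a valuation of $L=\Frac B$ at which $P$ is wild, and let $u$ be a coarsening of $w$ dominating $B$. Then there is a valuation $w'$ of $L$ such that
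\begin{enumerate}
\item[(i)] $P$ is wild at $w'$,
\item[(ii)] some coarsening $u'$ of $w'$ is divisorial over $B$,
\item[(iii)] $B\cap\cO_{w'}=B\cap\cO_w$, that is, $w$ and $w'$ induce the same valuation on $\kappa(B)$.
\end{enumerate}
If $u=w$, we can achieve $u'=w'$.
\end{theorem}

\begin{proof}
We may assume that $P$ acts faithfully. Then it is trivial or a $p$-group for the residue characteristic $p$ of $w$. We use induction on $d=\dim B$. By a \emph{local model} we mean the localization, at the center of $u$, of a $P$-stable finitely generated $B$-subalgebra of $\cO_u$. It satisfies the hypotheses, it has dimension at most $d$, and the theorem for it implies the theorem for $B$. So we may assume that $B$ is normal. Each reduction below preserves the condition $u=w$.

\emph{Step 1: completion.} The group $P$ acts wildly on the henselization $L^h$ at $w$. Its fixed field is also henselian for the coarsening $u$, so it receives the henselization $A^h$. By Popescu's approximation theorem \cite{Po}, a finite system of polynomial equations over $A^h$ that is solvable in $\widehat A$ is solvable in $A^h$. Equivalently, there is a homomorphism of $A^h$-algebras from $\widehat A$ to an ultrapower of $A^h$. We obtain an equivariant homomorphism
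\[
 \widehat B=B\otimes_A\widehat A\longrightarrow (L^h)^*
\]
to the corresponding ultrapower of $L^h$. The group $P$ is wild at the ultrapower $w^*$ of $w$, and the homomorphism is local for its coarsening $u^*$.

The kernel $\mathfrak r$ meets $B$ trivially. As the formal fibres of $A$ are regular and $L/\Frac A$ is separable, $\widehat B_{\mathfrak r}$ is essentially \'etale over a regular localization of $\widehat A$. Lemma~\ref{lem:horizontal} gives a $P$-invariant valuation of $\Frac\widehat B$ dominating $\widehat B_{\mathfrak r}$ with the same residue field. Its composites with $w^*$ and $u^*$ extend $w$ and $u$ and satisfy the hypotheses for $\widehat B$. A solution for $\widehat B$ restricts to one for $B$. So we may assume that $B$ is complete and normal.

By Abhyankar's inequality $u$ has finite rank. Let $u_1$ be its coarsening of rank one, with center $\q\subseteq B$.

\emph{Step 2: the case where $\q$ is maximal.} By Cohen's theorem, $A$ is finite over a subring $A_1=C[[t_1,\dots,t_{d-1}]]$, where $C$ is a complete discrete valuation ring with residue field $\kappa(A)$. Put $k=\Frac C$ and $k^+=k\cap\cO_w$. This is an analytic affinoid field, possibly of infinite rank.

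Extend $w$ to a finite normal extension $M$ of $\Frac A_1$ containing $L$. Let $P'$ be the wild inertia group of $M/\Frac A$. It surjects onto $P$, and it acts faithfully on the maximal separable subextension $M_s$ of $M/\Frac A_1$. The integral closure $B_s$ of $A_1$ in $M_s$ is \'etale over $A_1[1/g]$ for some $g\ne0$.

Choose $m$ with $|t_i^m|\le|\varpi|$ for all $i$. Let $D$ be the rational subdomain of the polydisc over $(k,k^+)$ defined by these inequalities. There is a natural homomorphism $A_1\to\cO(D)$. Let $Y$ be the pullback of $\Spec B_s[1/g]$ to $D\setminus V(g)$. It is smooth of dimension $d-1$, and $P'$ acts freely on it. As $u_1$ dominates $A_1$, the ring $C[t_1,\dots,t_{d-1}]$ is dense in $A_1$ for $w$. Hence $w$ defines a point of $Y$ with completed residue field $\widehat{M_s}$. At this point $Y\to Y/P'$ has wild degree $|P'|$.

Theorem~\ref{thm:A} gives a divisorial point $y'$ over the closed point of $\Spa(k,k^+)$ with the same wild degree. So $P'$ fixes $y'$ and is wild at it. The rank one coarsening of $y'$ dominates $A_1$, and its residue field has transcendence degree $d-1$ over $\kappa(A)$. The image of $B_s$ generates a dense subfield of the residue field of $y'$. By Abhyankar's inequality this image has dimension $d$, so $y'$ is a valuation of $M_s$.

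Extend $y'$ to $M$, and let $w'$ be its restriction to $L$. Then (i) and (ii) hold. Since $w$ and $w'$ agree on $k$, they induce the same valuation on $\kappa(A)$. The group $P$ acts transitively on the extensions of this valuation to $\kappa(B)$, and it fixes those induced by $w$ and $w'$. This proves (iii). If $u=w$, then $k^+=C$ and $w'$ has rank one.

\emph{Step 3: reduction to two divisorial valuations.} Suppose that $\q$ is not maximal. Apply the induction hypothesis to $B_\q$, $w$ and $u_1$. The resulting valuation induces the same valuation on $\kappa(\q)$ as $w$. So it again has a coarsening dominating $B$, and we may replace $w$ by it. Now $u_1$ is divisorial over $B_\q$. Passing to a local model, we get $B_\q=\cO_{u_1}$.

Next apply the induction hypothesis to $B/\q$ and the valuation induced by $w$ on $\kappa(u_1)$, and compose the result with $u_1$. We may then assume that
\[
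 w=u_1\circ u_2\circ\bar w,\qquad u=u_1\circ u_2,
\]
where $u_2$ is divisorial over $B/\q$. Passing to a further local model, we get $B/\q=\cO_{u_2}$. We can also arrange that $B$ contains a uniformizer $x$ of $u_1$ and all the quotients $\sigma x/x$.

Choose $b\in B^P\setminus\q$ with $b\q\subseteq xB$. The ring $B[x/b]$ is $P$-stable, and its quotient by $x/b$ is $B/\q$. We replace $B$ by the corresponding local model and $x$ by $x/b$. Then $B$ is regular of dimension two, with parameters $x,y$, and $\q=xB$.

\emph{Step 4: a monomial valuation.} For $\sigma\in P$ write $\sigma x=\alpha x$ and $\sigma y=\beta y+\gamma x$ with $\alpha,\beta,\gamma\in B$. Since $P$ is wild at $w$ and $x/y$ lies in the maximal ideal of $\cO_u$, both $\alpha$ and $\beta$ have residue $1$ at $w$.

Let $u'$ be the monomial valuation for which $x$ and $y$ have orders $2$ and $1$. It is divisorial and $P$-invariant. Its residue field is $\kappa(B)(\tau)$, where $\tau$ is the class of $x/y^2$, and $\sigma\tau=\bar\alpha\bar\beta^{-2}\tau$. So $P$ preserves the Gauss extension of $\bar w$ to $\kappa(B)(\tau)$ and acts trivially on its residue field. Let $w'$ be the composite of $u'$ with this extension. It satisfies (i)--(iii), and $w'=u'$ if $\bar w$ is trivial.
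\end{proof}

A valuation is \emph{divisorial} over an integral quasi-excellent scheme if it is divisorial over one of its local rings.

\begin{corollary}\label{cor:qe}
Let $\cX$ be an integral quasi-excellent scheme with function field $K$, and let $L/K$ be finite and normal. Let $W$ be an integral $\cX$-scheme of finite type with function field $L$. For every nontrivial valuation $w$ of $L$ centered on $W$, there is a divisorial valuation $w'$ with the same center and with $P_{w'}=P_w$.
\end{corollary}

\begin{proof}
Choose a $P_w$-stable local ring $B$, essentially of finite type over $\cX$ and dominated by $\cO_w$, that contains the local ring of $W$ at the center. For each $\sigma\notin P_w$ we arrange that $B$ contains an element $a/(\sigma a-a)$ with $a\neq 0$. Now apply Theorem~\ref{thm:qe} with $u=w$.
\end{proof}

\section{Tameness along fixed loci}\label{sec:fixed}

Let $L/K$ be a finite normal extension with automorphism group $G$. Let $W$ be a normal integral separated scheme with function field $L$ on which $G$ acts. The inertia group $I_z\subseteq G$ of a point $z$ consists of the elements that fix $z$ and act trivially on its residue field. For a $p$-subgroup $Q\subseteq G$ we consider the closed set
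\[
 W(Q)=\{z\in W\mid \operatorname{char}\kappa(z)=p,\ Q\subseteq I_z\}.
\]

Let $M/K$ be a finite Galois extension. Write $\widetilde W$ for the normalization of $W$ in $LM$, and put $\widetilde G=\Aut(LM/K)$ and $N=\Gal(LM/L)$. The group $N$ is transitive on the geometric fibres of $\widetilde W\to W$. Hence for $\tilde z$ above $z$ the homomorphism $I_{\tilde z}\to I_z$ is surjective, with kernel $I_{\tilde z}\cap N$. We say that $M$ is \emph{numerically tame at $z$} if the order of this kernel is prime to $\operatorname{char}\kappa(z)$. This property passes to generalizations of $z$, and to points above $z$ in any normal integral scheme dominating $W$.

\begin{definition}
Let $z\in W(Q)$ be a point at which $M$ is numerically tame. A \emph{lift} of $Q$ at $z$ is a $p$-subgroup of some $I_{\tilde z}$ with image $Q$ in $G$. We say that $M$ is \emph{$Q$-tame at $z$} if the lifts act trivially on $M$.
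\end{definition}

The lifts contained in $I_{\tilde z}$ are exactly the Sylow subgroups of the preimage of $Q$. So lifts exist and are all conjugate in $\widetilde G$. As $M/K$ is normal, it suffices to test one of them. In particular $Q$-tameness is automatic for $Q=1$, and it passes to subgroups of $Q$.

\begin{lemma}\label{lem:rigid}
Assume that $M$ is numerically tame at $z\in W(Q)$.
\begin{enumerate}
\item[(i)] If $z'\in W(Q)$ specializes to $z$, then $M$ is $Q$-tame at $z'$ if and only if it is $Q$-tame at $z$.
\item[(ii)] Let $w$ be a valuation of $L$ centered at $z$ with $P_w=Q$. Then $M$ is $Q$-tame at $z$ if and only if $M/K$ is tame at $w|_K$.
\item[(iii)] If $Q$ is a Sylow subgroup of $I_z$, then $M$ is $Q$-tame at $z$ if and only if the image of $I_{\tilde z}$ in $\Gal(M/K)$ has order prime to $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A point $\tilde z'$ above $z'$ specializes to a point $\tilde z$ above $z$, and $I_{\tilde z'}\subseteq I_{\tilde z}$. So a lift at $z'$ is a lift at $z$.

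(ii) The wild inertia group of an extension of $w$ to $LM$ is a lift of $Q$. It surjects onto a wild inertia group of $M/K$ at $w|_K$.

(iii) In this case the lifts are the Sylow subgroups of the groups $I_{\tilde z}$.
\end{proof}

\begin{corollary}\label{cor:rigid}
Let $F\subseteq W(Q)$ be an irreducible locally closed subset along which $M$ is numerically tame. Let $w_1,w_2$ be valuations of $L$ centered in $F$ with $P_{w_1}=P_{w_2}=Q$. Then $M/K$ is tame at $w_1|_K$ if and only if it is tame at $w_2|_K$.
\end{corollary}

\begin{proof}
By (i) and (ii), both conditions say that $M$ is $Q$-tame at the generic point of $F$.
\end{proof}

\section{Finitely many divisorial points}

\subsection{Nodal towers}

Let $T$ be a normal integral scheme, and let $T^\circ$ be a dense open subscheme or the generic point. A \emph{nodal tower} over $(T,T^\circ)$ is a sequence
\[
 W=W_n\to\dots\to W_0=T
\]
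in which each $(W_i,D_i)$ is a proper semistable multipointed curve over $W_{i-1}$ that is smooth over $W_{i-1}^\circ$. Here $W_0^\circ=T^\circ$, and $W_i^\circ$ is the preimage of $W_{i-1}^\circ$ with $D_i$ removed. The scheme $W$ is normal, and it is flat over $T$ with geometrically reduced fibres of pure dimension $n$.

Over a valuation ring $V$ we always take $T^\circ$ to be the generic point. The local ring of $W$ at a generic point of a fibre is then a valuation ring. It has the same value group as the corresponding localization of $V$, and its residual transcendence degree is $n$.

The following is a form of \cite[Theorem~5.9]{dJ}, and we repeat de Jong's argument.

\begin{lemma}\label{lem:tower}
Let $k^+$ be a henselian valuation ring of $k$. Let $\overline\cX$ be an integral, flat and proper $k^+$-scheme with function field $K$, and let $U$ be a dense open subset of its generic fibre. Let $k\subseteq K_0\subseteq K$ with $K/K_0$ finite. Then there are a finite normal extension $k'/k$, an integral nodal tower $W$ over $k'^+$, and a dominant $k^+$-morphism $W\to\overline\cX$ mapping $W^\circ$ into $U$, such that the function field $L$ of $W$ is finite and normal over $K_0$ and $\Aut(L/K_0)$ acts on $W$.
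\end{lemma}

\begin{proof}
Put $\Gamma=\Aut(\overline K/K_0)$. After passing to a normal closure and to the join of the conjugates of a model, we may assume that $\Gamma$ acts on $(\overline\cX,U)$. We use induction on the transcendence degree $n$ of $K/k$. For $n=0$ take $W=\Spec K^+$.

For $n>0$ choose a subfield $F_0=k(t_1,\dots,t_{n-1})\subseteq K_0$ of transcendence degree $n-1$. For a suitable finite normal extension $F/F_0$, the field $KF$ is the function field of a smooth, projective, geometrically connected $F$-curve $C$. We can also arrange that the complement $D$ of the preimage of $U$ in $C$ consists of rational points. A finite $\Gamma$-stable set $E\subseteq KF$ embeds $C$ equivariantly in $\PP_F$, where $\PP=\overline\cX\times(\PP^1)^E$.

By flattening \cite[I, 5.2.2]{RG}, there is a proper model $T$ of $F$ such that the closures of $C$ and $D$ in $\PP\times T$ are flat and finitely presented over $T$. After an alteration of $T$ they have a stable modification. Over a dense open subset of the base this modification is smooth and maps the complement of its divisor into $U$.

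By induction the base is dominated by a $\Gamma$-equivariant nodal tower $W_{n-1}$ such that $W_{n-1}^\circ$ maps to this open subset. Let $W_n$ be the pullback of the stable modification. It is the stable modification of the closure of $(C,D)$ in $\PP\times W_{n-1}$, and $\Gamma$ acts on this closure. By uniqueness $\Gamma$ acts on $W_n$.
\end{proof}

\subsection{Abhyankar's lemma for nodal towers}

We need two facts from logarithmic geometry. Regular schemes with a normal crossing divisor are log regular, and a nodal tower over a log regular pair is log regular \cite[VI, 1.9]{ILO}. If $(W,W^\circ)$ is log regular, a finite \'etale cover of $W^\circ$ that is tame at the codimension one points of $W$ extends to a Kummer \'etale cover \cite[Theorem~3.3]{Mo}, \cite[Theorem~7.6]{Ill}. In particular such a cover is numerically tame on $W$.

\begin{proposition}\label{prop:purity}
Let $V$ be a henselian valuation ring with fraction field $k$ and closed point $s$. Let $W$ be an integral separated scheme, \'etale and of finite presentation over a nodal tower over $V$. Consider a Galois cover of $W^\circ$ that is tame at the generic points of $W_s$ and of $W_k\setminus W^\circ$. Then it is numerically tame at every point $z\in W_s$.
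\end{proposition}

\begin{proof}
We may assume that $s$ has characteristic $p>0$.

Suppose first that $k$ is algebraically closed. By Theorem~\ref{thm:gabber} over $\Z$, the ring $V$ is a filtered union of regular local subrings $R$ dominated by $V$. They come with elements $a\in R$ defining normal crossing divisors, such that $k=\bigcup R[1/a]$. For large $R$ the tower, the scheme $W$ and the cover descend to $(\Spec R,\Spec R[1/a])$. Write $W_R$ for the descended scheme. It is log regular.

Numerical tameness at a point means that, over the strict henselization, the torsor reduces to a subgroup of order prime to the characteristic. This condition descends to a finite stage. So we may assume that it holds at the generic points of the closed fibre of $W_R$ and at the generic points of the horizontal boundary.

Let $\Delta$ be a non-horizontal boundary divisor of $W_R$ through the image of $z$. By flatness it dominates a divisor of $\Spec R$, with generic fibre of dimension $n$. By semicontinuity of the fibre dimension, $\Delta$ contains an irreducible component of the closed fibre. Numerical tameness passes to generalizations, so the cover is tame along $\Delta$. It is therefore numerically tame at the image of $z$, and hence at $z$.

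Now let $k$ be arbitrary. By the first case and a limit argument, there is a finite normal extension $k'/k$ such that the cover is numerically tame at a point $z'$ of $W\otimes_VV'$ above $z$. The component $W'$ containing $z'$ is the normalization of $W$ in a finite normal extension. The inertia group of every point of its closed fibre is the inertia group of $k'/k$. Let $Q$ be its Sylow $p$-subgroup.

Choose a generic point $\xi'$ of the closed fibre specializing to $z'$. The valuation ring $\cO_{W',\xi'}$ has wild inertia group $Q$, and the cover is tame at the valuation below it. By Lemma~\ref{lem:rigid}(ii) and (i), the cover is $Q$-tame at $\xi'$ and at $z'$. By (iii) it is numerically tame at $z$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Base change to the henselization of $k^+$ is surjective on $X$. It preserves and reflects tameness, and it maps divisorial points to divisorial points. So we may assume that $k^+$ is henselian, say of residue characteristic $p>0$. By quasi-compactness we may assume that $X=\Spa(A,A^+)$ is as in \S\ref{ss:adic}. Put $K=\Frac A$. It suffices to treat torsors $Y\to X$ under finite groups.

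\emph{Step 1: reduction to valuations of $K$.} Let $E_0$ be a finite set of generators of $A_0$. Let $E\supseteq E_0$ be a finite set of generators of $A$, with $E=E_0$ in the analytic case. Let $\overline\cX$ be the closure of $\Spec A$ in $(\PP^1_{k^+})^E$, and let $\cX\subseteq\overline\cX$ be the open subscheme where the elements of $E_0$ are finite.

In the discrete case put $Z=\cX$. In the analytic case we have $\cX=\Spec A_0$, and we put $Z=V(\varpi)$. Let $\cV$ be the set of valuations of $K$ centered on $Z$. The divisorial elements of $\cV$ are divisorial points of $X$.

In the discrete case $Y$ comes from a torsor over $\Spec A$, and we put $\cX'=\cX$. In the analytic case, the rings $\widehat{A_0}[1/\varpi]$ and $A_0^h[1/\varpi]$ have the same finite \'etale algebras, where $A_0^h$ is the henselization along $\varpi$ \cite[Proposition~5.4.53]{GR}. So $Y$ comes from a torsor over the generic fibre of an affine \'etale $\cX$-scheme $\cX'$ that is isomorphic to $\cX$ over $Z$.

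For $v\in\cV$ the morphism $\Spec\cO_v^h\to\cX$ lifts canonically to $\cX'$. We can thus speak of tameness of $Y$ at $v$, and for $v\in X$ this is the usual notion. By Lemma~\ref{lem:horizontal}, applied to the torsor of schemes, $Y$ is tame if it is tame at all $v\in\cV$.

\emph{Step 2: the set $\Sigma$.} Apply Lemma~\ref{lem:tower} with $U=\Spec A$ and $K_0=K$. We obtain $W$, $L$ and $G=\Aut(L/K)$. Let $W_Z\subseteq W_\cX\subseteq W$ be the preimages of $Z$ and $\cX$. We define $\Sigma$ as the set of restrictions to $K$ of the following divisorial valuations of $L$. None of the choices depends on $Y$.

(a) Let $\xi$ be a generic point of the closed fibre of $W$. Its generalizations in $W_\cX$ form a quasi-compact open subset of $\Spec\cO_{W,\xi}$, which has a unique closed point. We take the valuation at this point, provided that it is nontrivial and the point lies in $W_Z$.

(b) In the discrete case we take the valuations at the generic points of the boundary $W_{k'}\setminus W^\circ$ that lie in $W_\cX$.

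(c) Let $Q\ne1$ be a $p$-subgroup of $G$ and $F$ an irreducible component of $W(Q)\cap W_Z$. Suppose that $F$ contains the center $z$ of a valuation $w$ with $P_w=Q$. The closure of $z$ in its fibre over $k'^+$ is locally defined by finitely many equations. So Theorem~\ref{thm:fields} gives a divisorial valuation $w_F$ with wild inertia group $Q$ whose center is a specialization of $z$ in $W_\cX$. This center lies in $F$. We take $w_F$.

We check that there are only finitely many $F$ in (c). The set $W(Q)$ lies over the quotient $V_Q$ of $k'^+$ by the radical of the ideal generated by $p$ and the elements $\sigma a-a$ with $\sigma\in Q$. This quotient is a valuation ring on which $Q$ acts trivially. Hence $W(Q)\cap W_Z$ is the support of a finitely presented $V_Q$-scheme. By generic flatness on a noetherian approximation, this scheme is flat over each of finitely many locally closed subschemes covering $\Spec V_Q$. These subschemes are irreducible. So all generic points lie in finitely many fibres, and the fibres are noetherian.

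\emph{Step 3: conclusion.} Assume that $Y$ is tame over $\Sigma$. Put $W'=W\times_{\overline\cX}\cX'$. It carries an action of $G$ and contains $W_Z$ as a closed subscheme.

By properness and flatness, every generic point of a fibre of $W$ specializes to a generic point of the closed fibre. So if such a point lies in $W_Z$, its valuation is trivial or a coarsening of a valuation from (a). The cover is therefore tame there. It is also tame along the horizontal boundary of $W'$. In the discrete case this holds by (b), and in the analytic case the cover is \'etale over the whole generic fibre. Proposition~\ref{prop:purity}, applied over the localizations of $k'^+$, shows that the cover is numerically tame along $W_Z$.

Let $w$ be an extension to $L$ of some $v\in\cV$ of residue characteristic $p$, and put $Q=P_w$. We apply Section~\ref{sec:fixed} to the component of $W'$ containing the center of $w$, and to the component of $\cX'$ below it. The canonical lifts of valuations have the same henselizations as before, and hence the same wild inertia groups. If $Q=1$, the cover is tame at $v$ by Lemma~\ref{lem:rigid}(ii). Otherwise the center of $w$ lies in one of the sets $F$ from (c). The cover is tame at $w_F|_K$, so it is tame at $v$ by Corollary~\ref{cor:rigid}. \qed

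\section{Numerical tameness}

\subsection{Birational models}

Let $\cX$ be an integral quasi-excellent scheme with function field $K$, and let $U\subseteq\cX$ be a normal dense open subscheme. We identify a connected Galois cover of $U$ with its function field $M$.

\begin{lemma}\label{lem:kummer}
There are a finite set $\Sigma_0$ of divisorial valuations of $K$, a finite normal extension $L/K$, and a normal proper $\cX$-scheme $W$ with function field $L$ and an action of $G=\Aut(L/K)$, with the following property. The scheme $W$ is covered by affine charts carrying functions $t_1,\dots,t_r$ that are invertible over $U$. For every Galois cover $M$ of $U$ that is tame at $\Sigma_0$, and every point $z$ of a chart,
\[
 M\subseteq\Frac(\cO_{W,z}^{sh})\bigl(t_1^{1/n},\dots,t_r^{1/n}\bigr)
\]
for some $n$ prime to the characteristic of $z$. In particular $M$ is numerically tame on $W$.
\end{lemma}

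\begin{proof}
Take the schemes $\cX_j$ of Theorem~\ref{thm:gabber}. Let $\Sigma_0$ consist of the restrictions of the valuations at the components of their boundary divisors. Let $L$ contain their function fields, and let $W$ be an equivariant normal model dominating a compactification of each $\cX_j$. Every point of $W$ is the center of a valuation. So the $G$-translates of the preimages of the $\cX_j$ cover $W$. Now apply Abhyankar's lemma \cite[XIII, 5.2]{SGA1} on $\cX_j$.
\end{proof}

\begin{proposition}\label{prop:birational}
There is a finite set $\Sigma$ of divisorial valuations of $K$ such that the following holds for every valuation $v$ of $K$ centered on $\cX$.
\begin{enumerate}
\item[(i)] Every Galois cover of $U$ that is tame at $\Sigma$ is tame at $v$.
\item[(ii)] There is a normal ring $C\subseteq\cO_v$, finitely generated over an affine open subscheme of $\cX$, such that all these covers are numerically tame on $\Spec C$.
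\end{enumerate}
\end{proposition}

\begin{proof}
(i) Consider the finitely many pairs $(Q,F)$, where $Q\ne1$ is a subgroup of $G$ of prime power order and $F$ is an irreducible component of $W(Q)$. If $F$ contains the center of a valuation with wild inertia group $Q$, Corollary~\ref{cor:qe} provides a divisorial such valuation. Let $\Sigma$ consist of $\Sigma_0$ and the restrictions of these valuations. The claim follows from Corollary~\ref{cor:rigid}, or from Lemma~\ref{lem:rigid}(ii) if $v$ is tame in $L$.

(ii) Extend $v$ to a valuation $w$ of $L$. For a normal ring $C$ as in the statement, let $W'$ be the normalization of $\Spec C$ in $L$, and let $z\in W'$ be the center of $w$. In the limit over $C$ we obtain the normalization of $\cO_v$ in $L$. So for large $C$ the scheme $W'$ maps to $W$, and $I_z=I_w$. After localizing $C$, we may assume that every irreducible component of every $W'(Q)$ with $Q\ne1$ contains a conjugate of $z$.

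Let $M$ be tame at $\Sigma$, and let $z_1\in W'$ have positive characteristic. Let $Q$ be a Sylow subgroup of $I_{z_1}$ for this characteristic. By Lemma~\ref{lem:rigid}(iii) we have to show that $M$ is $Q$-tame at $z_1$, and we may assume that $Q\neq1$. After conjugation, $z_1$ and $z$ lie on the same irreducible component of $W'(Q)$. Then $Q\subseteq P_w$. By part (i) and Lemma~\ref{lem:rigid}(ii), $M$ is $P_w$-tame at $z$, and hence $Q$-tame at $z$. Lemma~\ref{lem:rigid}(i) carries this to $z_1$.
\end{proof}

\subsection{Leaving $X$ unchanged}

Let $X$ and $S$ be as in Theorem~\ref{thm:C}, and let $K$ be the function field of $X$. The models of Proposition~\ref{prop:birational} may modify $X$ itself. To avoid this, we apply the proposition to closed subschemes of $X$ and then pass to a thin tube around them.

Let $\Spec A_0$ be an affine open subscheme of a normal compactification of $X$. Let $\cO$ be the local ring at a point of $X\cap\Spec A_0$, with maximal ideal $\n$. Let $v$ be a valuation of $\cO/\n$ that is bounded by $1$ on $A_0$, and let $\cO^+\subseteq\cO$ be the preimage of $\cO_v$.

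\begin{proposition}\label{prop:tube}
There are a normal finitely generated $A_0$-algebra $A'\subseteq\cO^+$ and a closed subset $T\subseteq\Spec A'$ containing the center of $v$, such that all tame Galois covers of $X$ are numerically tame along $T$.
\end{proposition}

\begin{proof}
\emph{Step 1: the tubes.} Choose $\varpi\in A_0\setminus\n$ with $\Spec A_0[1/\varpi]\subseteq X$. Apply Proposition~\ref{prop:birational}(ii) to $\Spec A_0/(\n\cap A_0)$ and a normal dense open subset on which $\varpi$ is invertible. We obtain a normal ring $C\subseteq\cO_v$ such that the restrictions of all tame covers of $X$ are numerically tame on $T=\Spec C$.

Let $A_\infty\subseteq\cO^+$ be the preimage of $C$. It is the filtered union of normal finitely generated $A_0$-algebras $A_\lambda$ that surject onto $C$. So $T$ is a closed subscheme of each $\Spec A_\lambda$. We replace $A_0$ by one of the $A_\lambda$.

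Let $M$ be a tame Galois cover of $X$. The normalization $\cO_M$ of $\cO$ in $M$ is \'etale over $\cO$. The normalization of $A_\infty$ in $M$ is the preimage of the integral closure of $C$ in $\cO_M/\n\cO_M$. Hence $M$ is numerically tame along $T\subseteq\Spec A_\infty$. We need one index $\mu$, independent of $M$, for which the same holds on $\Spec A_\mu$.

Apply Lemma~\ref{lem:kummer} to $\Spec A_0$ and its open subscheme $\Spec A_0[1/\varpi]$. Let $W_\lambda$ and $W_\infty=\varprojlim W_\lambda$ be the normalized strict transforms of $W$ over $A_\lambda$ and $A_\infty$. Let $T'\subseteq W_\infty$ be the reduced preimage of $T$.

On a chart $\Spec B$ of $W$ these schemes have the following description. Put $B_\cO=B\otimes_{A_0}\cO$ and $J=\sqrt{\n B_\cO}$. Let $\overline B$ be the integral closure of $B$ in $B_\cO/J$. It is finite over $B$ by quasi-excellence. Since $\n B_\cO=\n B$ lies in $BA_\infty$, the ring of $W_\infty$ is the preimage of $\overline B$ in $B_\cO$, and $T'$ is $\Spec\overline B$. In particular $T'$ is noetherian, and $T'\to W_\lambda$ is a closed immersion for large $\lambda$.

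\emph{Step 2: the inertia groups stabilize.} We claim that for large $\lambda$ the following holds for all tame $M$ and all $z\in T'$: the inertia groups of $LM/L$ above $z$ on $W_\infty$ and on $W_\lambda$ coincide. By noetherian induction it suffices to prove this for $z$ in a dense open subset of the closure of a given point $\zeta\in T'$. We work in a chart containing $\zeta$.

Put $R=\cO_{W_\infty,\zeta}$. Then $JR$ is an ideal of both $R$ and $R[1/\varpi]$. The ring $\overline R=R/JR$ is reduced, quasi-excellent and integrally closed in $\overline R[1/\varpi]$. So an element of $R[1/\varpi]$ lies in $R$ if and only if its image has nonnegative order at the height one primes above $\varpi$ in the normalization of $\overline R$. There are finitely many such primes. Hence the group $R[1/\varpi]^\times/R^\times$ is finitely generated.

Choose a finitely generated subgroup $\Lambda\subseteq R[1/\varpi]^\times$ that contains $t_1,\dots,t_r$ and surjects onto this group. The group $\Lambda\cap R^\times$ is finitely generated. So it consists of units on a neighborhood of $\zeta$ in some $W_\lambda$. Let $z\in\overline{\{\zeta\}}$ lie in this neighborhood. Let $L_\lambda\subseteq L_\infty$ be the fraction fields of the strict henselizations of $W_\lambda$ and $W_\infty$ at $z$.

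Suppose that a monomial $m$ in the $t_i$ equals $h^n$, with $h\in L_\infty$ and $n$ prime to the characteristic of $z$. By normality, $h$ lies in the strict henselization of $\cO_{W_\infty,z}$. The ideal generated by $h$ descends to $\cO_{W_\infty,z}$, because its two pullbacks to the normal ring $\cO^{sh}_{W_\infty,z}\otimes_{\cO_{W_\infty,z}}\cO^{sh}_{W_\infty,z}$ have generators with the same $n$-th power. So $m\in g^nR^\times$ for some $g\in R$. This $g$ is a unit of $R[1/\varpi]$, and we may replace it by an element of $\Lambda$. Then $m/g^n\in\Lambda\cap R^\times$ is a unit of $W_\lambda$ at $z$. Thus $m$ is already an $n$-th power in $L_\lambda$.

By Kummer theory, $L_\infty$ and $L_\lambda(t_1^{1/n},\dots,t_r^{1/n})$ are linearly disjoint over $L_\lambda$. Lemma~\ref{lem:kummer} now gives $\Gal(ML_\infty/L_\infty)=\Gal(ML_\lambda/L_\lambda)$. This proves the claim.

\emph{Step 3: connected components of fibres.} Fix a large $\lambda$. The ideal of $T'$ in $W_\lambda$ is locally finitely generated, and on $W_\infty$ its generators lie in the radical of the ideal generated by $\n$. So there is $\mu\ge\lambda$ such that the preimage of $T$ in $W_\mu$ maps into $T'\subseteq W_\lambda$. We show that $A'=A_\mu$ has the required property.

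Let $M$ be tame, and let $t$ be a geometric point of $T$. A tilde denotes normalization in $LM$. Let $\Phi_\mu$, $\Phi_\lambda$ and $\Phi_\infty$ be the fibres over $t$ of $\widetilde W_\mu$, of $\widetilde W_\lambda\times_{W_\lambda}T'$ and of $\widetilde W_\infty$. By Step 2 the map $\Phi_\infty\to\Phi_\lambda$ is bijective on geometric points. It is also closed, so it is a homeomorphism. We obtain continuous $\Aut(LM/K)$-equivariant maps
\[
 \Phi_\mu\longrightarrow\Phi_\lambda\cong\Phi_\infty\longrightarrow\Psi .
\]
Here $\Psi$ is the finite discrete fibre over $t$ of the normalization of $A_\infty$ in $M$.

By Zariski's connectedness theorem, the connected components of $\Phi_\mu$ correspond to the geometric points above $t$ in the normalization of $A_\mu$ in $LM$. So an inertia group of $LM/K$ at $t\in\Spec A_\mu$ stabilizes a component of $\Phi_\mu$, and hence a point of $\Psi$. By Step 1 its image in $\Gal(M/K)$ has order prime to the characteristic of $t$. This image is an inertia group of $M/K$ at $t\in\Spec A_\mu$.
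\end{proof}

\subsection{The compactification}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(i) The inertia group of a valued point of a cover is contained in the inertia group of its center. So numerical tameness on any compactification implies tameness.

For the converse, consider the limit $\operatorname{RZ}_X(S)=\varprojlim\overline X_i$ of all normal compactifications. For a point $x=(x_i)$, the union of the rings $\cO_{\overline X_i,x_i}$ is a ring $\cO^+$ of the kind considered above \cite[\S2.2 and Corollary~3.4.7]{Tem11}. Choose $A'$ and $T$ as in Proposition~\ref{prop:tube}. For large $i$, a neighborhood of $x_i$ in $\overline X_i$ maps to $\Spec A'$. The preimage of $T$ is a constructible set containing $x_i$, and all tame Galois covers are numerically tame along it.

The space $\operatorname{RZ}_X(S)$ is compact in the constructible topology. So the preimages of finitely many of these sets cover it. Let $\overline X$ dominate the finitely many compactifications involved. Since $\operatorname{RZ}_X(S)\to\overline X$ is surjective, all tame Galois covers are numerically tame on $\overline X$. The same then holds on every compactification dominating $\overline X$.

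(ii) Let $\Sigma$ be the set of Proposition~\ref{prop:birational} for $X\subseteq\overline X$. A cover that is tame at $\Sigma$ is tame at all valuations of $K$ centered on $\overline X$. As $X$ is regular, it is then tame by Lemma~\ref{lem:horizontal}. Valuations centered on $X$ are unramified in every cover. So it remains to realize the other elements $v\in\Sigma$ as boundary divisors.

The ring $\cO_v$ is a localization of an algebra generated by finitely many fractions $f/g$ over the local ring at the center of $v$. For each of them, extend $(f,g)$ to a coherent ideal $\mathcal I$ on $\overline X$. Blow up $\mathcal I+\mathcal J^m$, where $\mathcal J$ is the ideal of $\overline X\setminus X$. This does not change $X$. For large $m$ it makes $f/g$ regular at the center of $v$. After normalization, the local ring at the center is $\cO_v$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
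Curve tameness is stable under base change and passage to Galois closures. To test tameness at the valuations of a point of $X$, we may therefore replace $X$ by a regular dense open subscheme of the closure of that point, and assume that the cover is Galois. By \cite[Theorem~4.4]{KS}, a curve tame cover of a regular scheme over such a base $S$ is tame at the prime divisors of every normal compactification. So it is tame by Theorem~\ref{thm:C}(ii). The second assertion now follows from Theorem~\ref{thm:C}(i).
\end{proof}

\end{document}
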